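# Uniqueness and sharp stability of shadow martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nutz, Stebegg and Tan characterized the left-monotone martingale transports through finitely many marginals, and proved uniqueness when the first marginal is atomless. We prove a quantitative form of uniqueness that does not depend on the number of marginals and allows the initial mass to be ranked in any order. For bounded marginals, the optimal Hölder exponent is $1/2$ for the left-monotone ranking and $2/5$ for general rankings. The estimate yields uniqueness, and characterizations by optimality, by a carrying set and by shadows, for any totally ordered set of dates. This answers the uniqueness question for shadow martingales left open by Brückerhoff, Huesmann and Juillet.

## 1. Setting and results

Let $T$ be a totally ordered set with least element $0$. Let $(\mu_t)_{t\in T}$ be a *peacock*: a family of probability measures on $\mathbb R$ with finite first moments, increasing in the convex order $\le_c$.

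A *ranking* is a law $\gamma(du,dx)=du\,\gamma_u(dx)$ on $(0,1)\times\mathbb R$ with second marginal $\mu_0$. Rankings are called lifts in [3] and parametrizations in [5]. Put $\nu^a=\int_0^a\gamma_u\,du$. The *quantile ranking* is $\gamma_u=\delta_{q(u)}$, where $q$ is the quantile function of $\mu_0$.

Let $\mathcal M$ be the set of laws of $(U,X)$ on $(0,1)\times\mathbb R^T$, with the product σ-field, such that $(U,X_0)\sim\gamma$, $X_t\sim\mu_t$ for all $t$, and $X$ is a martingale for $\sigma(U,X_s:s\le t)$. If $\mu_0$ is atomless and $\gamma$ is the quantile ranking, then $U$ is a function of $X_0$, and $\mathcal M$ is the usual set of martingale transports.

A *chain from $\nu$* is a family $(\theta_s)_{s\le t}$, increasing in convex order, with $\theta_0=\nu$ and $\theta_s\le\mu_s$. The *obstructed shadow* $S_t(\nu)$ is the $\le_c$-least terminal value of such a chain [5, 8].

A Borel function $f:(0,1)\times\mathbb R\to\mathbb R$ is *(strictly) Spence–Mirrlees* if $f(u',\cdot)-f(u,\cdot)$ is (strictly) convex whenever $u<u'$. It is *admissible at $t$* if $|f(u,y)|\le\alpha(u)+\beta(y)$ for finite nonnegative functions $\alpha\in L^1(du)$ and $\beta\in L^1(\mu_t)$.

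### Previous results

* For one period, Beiglböck and Juillet treated the left-curtain coupling [2] and then arbitrary rankings [3].
* For finite $T$, Nutz, Stebegg and Tan [8, Theorems 1.1 and 7.16] proved that three properties of a transport are equivalent: simultaneous optimality for smooth Spence–Mirrlees rewards $f(X_0,X_t)$, concentration on a no-crossing set, and mapping each $\mu_0|_{(-\infty,x]}$ to its obstructed shadows. Such *left-monotone* transports exist, and there is only one if $\mu_0$ is atomless. Barrier embeddings for finitely many marginals are studied in [1, 4].
* The strongest result I know for infinite $T$ is due to Brückerhoff, Huesmann and Juillet [5, Theorems 1.5 and 1.6]. They prove existence of a shadow martingale for every ranking, and optimality in the left-monotone case. They prove uniqueness when $a\mapsto\nu^a(\psi)$ is convex for every increasing convex $\psi$. For finite $T$ they do not need this condition.

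The condition in [5] holds for the quantile ranking, but it forces the mean of $\gamma_u$ to be monotone in $u$. Whether it can be removed is left open in [5, Remark 1.7].

### New results

**Theorem 1.** For every $T$, every peacock and every ranking, there exist $P^*\in\mathcal M$ and a measurable set $\Gamma\subset(0,1)\times\mathbb R^T$, whose sections decrease in $u$, such that the following are equivalent for $P\in\mathcal M$.

* **(a)** $P=P^*$.
* **(b)** For each $t$, $P$ maximizes $E f(U,X_t)$ over $\mathcal M$ for every Spence–Mirrlees $f$ admissible at $t$.
* **(c)** For each $t$, $P$ maximizes $E f(U,X_t)$ over $\mathcal M$ for some strictly Spence–Mirrlees $f$ admissible at $t$.
* **(d)** $P(\Gamma)=1$.
* **(e)** $P(X_t\in\cdot\,,\,U\le a)=S_t(\nu^a)$ for all $t\in T$ and $a\in(0,1)$.

Under $P^*$, the process $(U,X_t)_{t\in T}$ is Markov.

The martingale parametrizations $(\pi^a)$ of [5] correspond to elements of $\mathcal M$ through $\pi^a=P(X\in\cdot\,,\,U\le a)$. Thus (e)⇒(a) answers their question: no condition on the ranking is needed.

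The set $\Gamma$ is defined in (14) by an asymptotic no-crossing condition. Like the set in [8, Theorem 7.16(ii)], it depends on the marginals. For infinite $T$, I do not claim a criterion that is independent of the marginals.

To state the quantitative results, call a *Brownian basis* a filtered space $(\mathcal G_r)_{r\ge0}$ satisfying the usual conditions, with a $\mathcal G$-Brownian motion $B$ and a $\mathcal G_0$-measurable $U$ such that $(U,B_0)\sim\gamma$. A finite stopping time $\sigma$ is *regular* if $B_{\cdot\wedge\sigma}$ is uniformly integrable. An *embedding* is a family $(\sigma_t)_{t\in T}$ of regular stopping times with $\sigma_0=0$, $\sigma_s\le\sigma_t$ a.s. for $s\le t$, and $B_{\sigma_t}\sim\mu_t$. It *embeds* the law of $(U,(B_{\sigma_t})_t)$, which belongs to $\mathcal M$.

Put $\varphi(x)=\sqrt{1+x^2}$ and $A_r=\frac12\int_0^r\varphi''(B_v)\,dv$. With $\mathcal W$ the 1-Wasserstein distance, define

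$$
\omega_t(h)=\int_0^{1-h}\mathcal W(\gamma_u,\gamma_{u+h})\,du+\sup\{\theta(\varphi):0\le\theta\le\mu_t,\ \theta(\mathbb R)\le h\},
$$

$$
\Phi_t(\varepsilon)=\inf_{0<h<1}\Big(\frac{2\varepsilon}{h}+2\omega_t(h)\Big).
$$

We have $\omega_t(h)\to0$ as $h\to0$. For the first term, this is continuity of translations applied to the function $\gamma_u((-\infty,x])-1_{\{x\ge0\}}\in L^1(du\,dx)$. For the second, it follows from $\mu_t(\varphi)<\infty$. Hence $\Phi_t(\varepsilon)\downarrow0$ as $\varepsilon\downarrow0$. The modulus $\Phi_t$ does not involve the intermediate marginals.

**Theorem 2.** On every Brownian basis, $P^*$ has an embedding $(\tau_t)$ by stopping times of the augmented filtration generated by $U$ and $B$. It is the limit of the barrier embeddings $\tau^R$ of Section 2: along the net of finite sets $R\subset T$, we have $\tau^R_t\to\tau_t$ in probability and $B_{\tau^R_t}\to B_{\tau_t}$ in $L^1$. Every embedding $\sigma$ satisfies

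$$
E|A_{\sigma_t}-A_{\tau_t}|\le\Phi_t\big(E[U\varphi(B_{\tau_t})]-E[U\varphi(B_{\sigma_t})]\big),\qquad t\in T. \tag{1}
$$

In particular, every peacock with atomless $\mu_0$ has an embedding by non-randomized stopping times of $B$.

**Theorem 3.** Suppose the marginals are carried by an interval of length $\ell$. For an embedding $\sigma$, put $\varepsilon_t=E[UB_{\tau_t}^2]-E[UB_{\sigma_t}^2]\ge0$. Then

$$
E|B_{\sigma_t}-B_{\tau_t}|^2=E|\sigma_t-\tau_t|\le
\begin{cases}
5\,\ell\,\varepsilon_t^{1/2}&\text{for the quantile ranking},\\[2pt]
3\,\ell^{6/5}\varepsilon_t^{2/5}&\text{for every ranking}.
\end{cases} \tag{2}
$$

Neither exponent can be increased, even for finite $T$, if the constant is to depend only on $\ell$.

Moreover, let $P\in\mathcal M$ and let $S\subset T$ be finite. The laws of $(U,X_0,(X_t)_{t\in S})$ under $P$ and $P^*$ have a coupling with common $(U,X_0)$ such that $E|X_t-X_t^*|^2$ obeys these bounds for all $t\in S$, with $\varepsilon_t=E_{P^*}[UX_t^2]-E_P[UX_t^2]$.

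To my knowledge, (1) and (2) are new already in the setting of [8]. For infinite $T$, characterization (d) and Theorem 2 also appear to be new for the quantile ranking.

**Method.** We compare a barrier embedding with its minimum with a competitor, as in Loynes's uniqueness argument [7]. Explicit dual functions make the comparison quantitative, and averaging over a window of ranks gives a bound independent of the number of dates. Approximation through finite sets of dates is used in [5]. The energy estimate and the example behind the exponent $2/5$ adapt ideas from the maximum overhang problem [9]; see also [6].

## 2. Preliminaries

We use two standard facts.

1. Let $\sigma$ be regular. Let $\sigma'\ge\sigma$ be the next time $B$ hits an endpoint of a compact $\mathcal G_\sigma$-measurable interval containing $B_\sigma$. If $B_{\sigma'}$ is integrable, then $\sigma'$ is regular, by conditional optional stopping.
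2. Suppose $T$ is finite and $\mathcal G_0$ carries a uniform variable independent of $(U,B)$. Then every $P\in\mathcal M$ has an embedding. This is Skorokhod's construction: write each transition kernel as a mixture of laws with at most two atoms and the same mean, and use successive exit times.

The only result on martingale transport that we need is the following one-period theorem.

**Theorem BJ** ([3, Theorem 1.1 and Section 2]). Let $\mu\le_c\nu$, let $U$ be uniform on $(0,1)$, and let $B_0\sim\mu$, with any joint law of $(U,B_0)$. There are nonempty closed sets $F^u\subset\mathbb R$, decreasing in $u\in(0,1)$, such that $B_0\in\operatorname{conv}F^U$ a.s. and $B$, stopped on first hitting $F^U$, has law $\nu$. One may take for $F^u$ the support of $\nu$ minus the shadow in $\nu$ of $\mathbb P(B_0\in\cdot\,,\,U\le u)$.

For $T=\{0,\dots,n\}$, iteration gives nonempty closed sets $F^u_j$, decreasing in $u$, and times

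$$
\tau_0=0,\qquad \tau_j=\inf\{r\ge\tau_{j-1}:B_r\in F_j^U\},
$$

such that $B_{\tau_{j-1}}\in\operatorname{conv}F_j^U$ and $B_{\tau_j}\sim\mu_j$. Any family with these properties is an embedding, by fact 1. We call it a *barrier embedding*. For a finite set $R\subset T$ containing $0$, let $\tau^R$ be the barrier embedding of $(\mu_t)_{t\in R}$ given by this iteration.

Let $\mathcal C$ be the class of nonnegative, convex, 1-Lipschitz functions on $\mathbb R$. For $\psi\in\mathcal C$ and regular $\sigma,\tau$, put

$$
d_\psi(\sigma,\tau)=E\big[\psi(B_\sigma)+\psi(B_\tau)-2\psi(B_{\sigma\wedge\tau})\big].
$$

Itô's formula and uniform integrability give $EA_\sigma=E\varphi(B_\sigma)-E\varphi(B_0)$. Hence

$$
d_\varphi(\sigma,\tau)=E|A_\sigma-A_\tau|. \tag{3}
$$

Since $\varphi''>0$ and $B$ is recurrent, $A$ is a.s. a homeomorphism of $[0,\infty)$. Convergence in $d_\varphi$ therefore implies convergence in probability.

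## 3. An estimate independent of the number of dates

In this section $T=\{0,\dots,n\}$, $\tau$ is a barrier embedding, $X_j=B_{\tau_j}$, and $\psi\in\mathcal C$ is fixed.

### Dual functions

A *gap* of a nonempty closed set $F$ is a component of its complement. For $\chi\in\mathcal C$, let $K_F\chi$ be the continuous function that equals $\chi$ on $F$, is affine on each gap, and has slope $-1$ on a left unbounded gap and $+1$ on a right unbounded gap.

This function is the supremum of $\chi$ and the lines extending these affine pieces, so it belongs to $\mathcal C$. It is the largest element of $\mathcal C$ that is at most $\chi$ on $F$. In particular, it increases when $\chi$ increases or $F$ decreases.

For $a\in(0,1)$ define

$$
V_n^a=\psi,\qquad V_{j-1}^a=K_{F_j^a}V_j^a,\qquad g_j^a=V_{j-1}^a-V_j^a,\qquad C^a(y)=\sum_{j=1}^n g_j^a(y_j).
$$

Write $V^a=V_0^a$. For $a\le0$, set $V^a=\psi$ and $C^a=0$. Then $V^a\in\mathcal C$ increases with $a$. Each $g_j^a$ is nonnegative and vanishes on $F_j^a$, so $C^a(y)$ measures how far the path $y$ enters the gaps at rank $a$. All these functions are jointly Borel, because $V^a_j(x)$ is monotone in $a$ and continuous in $x$.

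For every path $y$ and $a\in(0,1)$,

$$
\psi(y_n)+C^a(y)-V^a(y_0)=\sum_{j=1}^n\big[V_{j-1}^a(y_j)-V_{j-1}^a(y_{j-1})\big]. \tag{4}
$$

By Jensen's inequality, every martingale $Y$ with initial σ-field $\mathcal G_0$ satisfies

$$
E[\psi(Y_n)+C^a(Y)\mid\mathcal G_0]\ge V^a(Y_0),\qquad a<1. \tag{5}
$$

**Lemma 4.** For $a\in(0,1)$, equality holds in (5) for $Y=X$ on $\{U\le a\}$, and $C^a(X)=0$ on $\{U>a\}$. Moreover,

$$
E[\psi(X_n)\mid\mathcal G_0]=V^U(X_0). \tag{6}
$$

*Proof.* At step $j$, either $X_j=X_{j-1}\in F_j^U$, or $X_j$ is an endpoint of the bounded gap of $F_j^U$ containing $X_{j-1}$.

If $U\le a$, that gap lies in a gap of $F_j^a$, where $V_{j-1}^a$ is affine. Each term on the right of (4) then has conditional mean zero. If $U>a$, then $X_j\in F_j^U\subset F_j^a$, so $g_j^a(X_j)=0$.

Finally, linear interpolation gives $E[V_j^U(X_j)\mid\mathcal G_{\tau_{j-1}}]=V_{j-1}^U(X_{j-1})$. Iterating proves (6). ∎

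**Lemma 5.** Every chain $(\theta_j)$ from $\nu^a$ satisfies

$$
\theta_n(\psi)-E[\psi(X_n);U\le a]\ge\sum_{j=1}^n(\mu_j-\theta_j)(g_j^a)\ge0. \tag{7}
$$

Every $(U,Y)$ with law in $\mathcal M$ satisfies

$$
0\le\int_0^1E[C^a(Y);U>a]\,da\le E[U\psi(X_n)]-E[U\psi(Y_n)]. \tag{8}
$$

*Proof.* By convex order,

$$
\theta_{j-1}(V_{j-1}^a)\le\theta_j(V_{j-1}^a)=\theta_j(V_j^a)+\theta_j(g_j^a).
$$

Summing gives $\nu^a(V^a)\le\theta_n(\psi)+\sum_j\theta_j(g_j^a)$. On the other hand, Lemma 4 gives

$$
\nu^a(V^a)=E[\psi(X_n)+C^a(X);U\le a]=E[\psi(X_n);U\le a]+\sum_j\mu_j(g_j^a).
$$

This proves (7). For (8), take $\theta_j=\mathbb P(Y_j\in\cdot\,,\,U\le a)$, integrate over $a$, and use $E\psi(Y_n)=E\psi(X_n)$. ∎

### The main estimate

**Proposition 6.** Let $\sigma$ be an embedding and put $\varepsilon=E[U\psi(B_{\tau_n})]-E[U\psi(B_{\sigma_n})]$. For $0<h<1$,

$$
d_\psi(\sigma_n,\tau_n)\le\frac{2\varepsilon}{h}+2\Delta(h),\qquad\text{where }\ \Delta(h)=E\big[V^U(X_0)-V^{U-h}(X_0)\big]. \tag{9}
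$$

Furthermore,

$$
\Delta(h)\le\int_0^{1-h}\mathcal W(\gamma_u,\gamma_{u+h})\,du+E[\psi(X_n);U>1-h]. \tag{10}
$$

In particular, for $\psi=\varphi$ we have $\Delta(h)\le\omega_n(h)$ and $d_\varphi(\sigma_n,\tau_n)\le\Phi_n(\varepsilon)$.

*Proof.* Put $Y_j=B_{\sigma_j}$ and $Z_j=B_{\sigma_j\wedge\tau_j}$. The process $Z$ is a martingale for $(\mathcal G_{\sigma_j\wedge\tau_j})_j$ and starts at $X_0$. Since $Z_j\in\{X_j,Y_j\}$ and $g_j^a\ge0$,

$$
C^a(Z)\le C^a(X)+C^a(Y).
$$

On the event $E_a=\{a<U\le a+h\}\in\mathcal G_0$ we have $C^a(X)=0$ and $V^a\ge V^{U-h}$. Applying (5) to $Z$ therefore gives

$$
E[\psi(Z_n);E_a]\ge E[V^{U-h}(X_0);E_a]-E[C^a(Y);U>a].
$$

Integrate over $a\in(-h,1)$. Since $\int_{-h}^1 1_{E_a}\,da=h$, inequality (8) yields

$$
E\psi(Z_n)\ge EV^{U-h}(X_0)-\varepsilon/h.
$$

By (6), $E\psi(Y_n)=E\psi(X_n)=EV^U(X_0)$. This proves (9).

Using (6) again, and $\psi\ge0$,

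$$
EV^U(X_0)=\int_0^{1-h}\gamma_u(V^u)\,du+E[\psi(X_n);U>1-h],
\qquad
EV^{U-h}(X_0)\ge\int_0^{1-h}\gamma_{u+h}(V^u)\,du.
$$

Subtracting proves (10), because each $V^u$ is 1-Lipschitz. ∎

## 4. Arbitrary sets of dates

Now let $T$ be arbitrary. Below, $R$ ranges over the finite subsets of $T$ that contain $0$ and the dates under discussion, directed by inclusion. At a date $t\in R$, we apply Section 3 to $R\cap[0,t]$.

### Construction, and proof of Theorem 2

Put $v_t^R=E[U\varphi(B_{\tau_t^R})]$. If $R\subset R'$, then $\tau^{R'}$ restricts to an embedding on $R$. By (8), $v_t^R\ge v_t^{R'}$. Let $v_t=\inf_Rv_t^R$. Proposition 6 gives

$$
d_\varphi(\tau_t^R,\tau_t^{R'})\le\Phi_t(v_t^R-v_t),\qquad R\subset R'.
$$

By (3), the net $(A_{\tau_t^R})_R$ is Cauchy in $L^1$. Define $\tau_t$ by requiring $A_{\tau_t}$ to be its limit. Then

$$
E|A_{\tau_t^R}-A_{\tau_t}|\le\Phi_t(v_t^R-v_t)\longrightarrow0, \tag{11}
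$$

and $\tau_t^R\to\tau_t$ in probability. The convergence is almost sure along a sequence, so $\tau_t$ is a finite stopping time of the augmented filtration of $(U,B)$. Also $\tau_0=0$, and $\tau_s\le\tau_t$ a.s. for $s\le t$.

The variables $B_{\tau_t^R}$ all have law $\mu_t$ and converge in probability to $B_{\tau_t}$. Hence $B_{\tau_t}\sim\mu_t$, and the convergence holds in $L^1$. Passing to the limit in

$$
B_{r\wedge\tau_t^R}=E[B_{\tau_t^R}\mid\mathcal G_r]
$$

shows that $\tau_t$ is regular. Thus $\tau$ is an embedding.

Define $P^*$ to be the law that $\tau$ embeds. It does not depend on the basis, because each $\tau^R$ is a fixed function of $(U,B)$. By (8) and $L^1$ convergence,

$$
E_{P^*}[U\varphi(X_t)]=v_t=\max_{P\in\mathcal M}E_P[U\varphi(X_t)].
$$

To obtain (1), restrict $\sigma$ to $R$, apply Proposition 6 with $h$ fixed, pass to the limit in $R$, and take the infimum over $h$. This proves Theorem 2. ∎

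### Uniqueness

**Proposition 7.** If $P\in\mathcal M$ satisfies $E_P[U\varphi(X_t)]=v_t$ for all $t$, then $P=P^*$.

*Proof.* Use a basis with an additional independent uniform variable in $\mathcal G_0$. For each $R$, let $\sigma^R$ embed the $P$-law of $(U,(X_t)_{t\in R})$. Proposition 6 and (11) give

$$
d_\varphi(\sigma_t^R,\tau_t)\le2\Phi_t(v_t^R-v_t)\longrightarrow0.
$$

So for each finite $S\subset T$, the vector $(U,(B_{\sigma_t^R})_{t\in S})$ converges in probability to $(U,(B_{\tau_t})_{t\in S})$. For all $R\supset S$, its law is the corresponding marginal of $P$. Hence $P$ and $P^*$ have the same finite-dimensional distributions. ∎

### Proof of (a)⇔(e) and of the Markov property

Let $(\theta_s)_{s\le t}$ be a chain from $\nu^a$. Restrict it to $R\cap[0,t]$, apply (7) with $\psi=|\cdot-z|$, and pass to the limit in $R$. We get

$$
E_{P^*}[|X_t-z|;U\le a]\le\int|y-z|\,\theta_t(dy),\qquad z\in\mathbb R.
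$$

The two measures have the same mass and mean, so $P^*(X_t\in\cdot\,,\,U\le a)\le_c\theta_t$. The measures $P^*(X_s\in\cdot\,,\,U\le a)$ themselves form a chain from $\nu^a$. Therefore $P^*$ satisfies (e).

Conversely, (e) determines the law of each $(U,X_t)$. It therefore implies (a), by Proposition 7.

For the Markov property, fix $s\in T$. Glue the $P^*$-laws of $(U,(X_t)_{t\le s})$ and $(U,(X_t)_{t\ge s})$ so that they are conditionally independent given $(U,X_s)$. This is done on finite-dimensional distributions and extended by Kolmogorov's theorem. The resulting law belongs to $\mathcal M$ and satisfies (e), so it equals $P^*$. ∎

## 5. The remaining characterizations

### Proof of (a)⇒(b)⇒(c)⇒(e)

Fix $P\in\mathcal M$ and $t\in T$. Put $J(f)=E_{P^*}f(U,X_t)-E_Pf(U,X_t)$ and

$$
D(a,z)=E_P[(X_t-z)^+;U\le a]-E_{P^*}[(X_t-z)^+;U\le a].
$$

The function $D$ is continuous. It is nonnegative because $P^*$ satisfies (e). Writing a convex $\chi\in L^1(\mu_t)$ as an affine function plus a mixture of calls and puts gives

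$$
J\big(1_{\{u>a\}}\chi(y)\big)=\int D(a,z)\,\chi''(dz). \tag{12}
$$

Let $f$ be Spence–Mirrlees and admissible at $t$. For $0<b<c<1$, put $f_{b,c}(u,y)=f((u\vee b)\wedge c,y)$. We claim that

$$
J(f_{b,c})\ge\int\min_{a\in[b,c]}D(a,z)\ \big(f(c,\cdot)-f(b,\cdot)\big)''(dz)\ge0. \tag{13}
$$

Let $L_u$ be the right tangent at $0$ to the convex function $f_{b,c}(u,\cdot)-f(b,\cdot)$, and put

$$
\tilde f(u,y)=f_{b,c}(u,y)-f(b,y)-L_u(y).
$$

The increments of $\tilde f$ in $u$ are convex, with value and right slope zero at $0$, so they are nonnegative. Thus $0\le\tilde f(u,\cdot)\le\tilde f(c,\cdot)\in L^1(\mu_t)$. It follows that $L_U(X_t)$ is integrable under both laws, with expectation $E L_U(X_0)$. Hence $J(f_{b,c})=J(\tilde f)$.

For partitions $b=a_0<\dots<a_k=c$ with mesh tending to zero, consider

$$
\sum_{i=1}^k1_{\{u>a_i\}}\big(\tilde f(a_i,y)-\tilde f(a_{i-1},y)\big).
$$

Outside a countable set of $u$, these functions converge to $\tilde f(u,y)$ for all $y$. Indeed, monotonicity in $u$ gives this for rational $y$, and convexity extends it to all $y$. Now (12) and dominated convergence prove (13).

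Since $\alpha$ is integrable, there are sequences $b\downarrow0$ and $c\uparrow1$ along which $b\alpha(b)+(1-c)\alpha(c)\to0$. Under either law,

$$
E|f-f_{b,c}|(U,X_t)\le E[\alpha(U)+2\beta(X_t);U\notin[b,c]]+b\alpha(b)+(1-c)\alpha(c)\longrightarrow0.
$$

Therefore $J(f)\ge0$, which proves (a)⇒(b). Taking $f(u,y)=u\varphi(y)$ gives (b)⇒(c).

Suppose now that $f$ is strictly Spence–Mirrlees and that $P$ is optimal for it, so that $J(f)=0$. The function

$$
(f-f_{b,c})(u,y)=f(u\wedge b,y)+f(u\vee c,y)-f(b,y)-f(c,y)
$$

is also Spence–Mirrlees and admissible. Hence $J(f_{b,c})\le J(f)=0$ for all $b<c$. The second-derivative measure in (13) has full support, so continuity forces $D\equiv0$. This is (e) at date $t$. ∎

### The set $\Gamma$, and proof of (a)⇒(d)

Choose a countable $T_0\subset T$ such that $\{\mu_t(\varphi):t\in T_0\}$ is dense in $\{\mu_t(\varphi):t\in T\}$. For each $t\in T_0$, choose finite sets $R_{t,k}\subset[0,t]$, containing $0$ and $t$, with $v_t^{R_{t,k}}-v_t\le2^{-k}$. Let $V^a_{t,k}$ and $C^a_{t,k}$ be the functions $V^a$ and $C^a$ of Section 3 for $\tau^{R_{t,k}}$ and $\psi=\varphi$. By (8),

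$$
\int_0^1\sum_kE_{P^*}[C^a_{t,k}(X);U>a]\,da<\infty.
$$

Choose a countable dense set $Q\subset(0,1)$ on which the integrand is finite for every $t\in T_0$, and define

$$
\Gamma=\Big\{(u,x):\ \lim_{k\to\infty}C^a_{t,k}(x)=0\ \text{ for all }t\in T_0\text{ and all }a\in Q\text{ with }a<u\Big\}. \tag{14}
$$

This set is measurable, its sections decrease in $u$, and $P^*(\Gamma)=1$. ∎

For finite $T$, one may take $T_0=T$ and $R_{t,k}=[0,t]$. Since $K_F\varphi>\varphi$ off $F$, condition (14) then says that $x_j\in F_j^a$ for all $j$ and all $a\in Q$ below $u$. So a path never lands in a gap across which paths of lower rank split. This is the no-crossing rule of [8].

### Proof of (d)⇒(a)

Let $P\in\mathcal M$ with $P(\Gamma)=1$. All expectations here are under $P$. Fix $t\in T_0$ and put $\xi=E[\varphi(X_t)\mid U,X_0]$. We first show that

$$
\lim_{k\to\infty}E\big[(V^a_{t,k}(X_0)-\xi)^+;U>a\big]=0,\qquad a\in Q\cup\{0\}. \tag{15}
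$$

For $a=0$ this follows from Jensen's inequality, so let $a\in Q$. By monotonicity and (6),

$$
(1-a)V^a_{t,k}(0)\le E V^U_{t,k}(0)\le\mu_t(\varphi)+E|X_0|.
$$

Thus $c_a=\sup_kV^a_{t,k}(0)$ is finite.

Fix $k$ and label the dates of $R_{t,k}$ by $0,\dots,n$. The process

$$
M_j=V_j^a(X_j)+\sum_{i\le j}g_i^a(X_i)
$$

is a submartingale, since its increments are the summands in (4). Given $\eta>0$, let $\rho$ be the first $j$ at which $\sum_{i\le j}g_i^a(X_i)>\eta$, and let $\rho=n$ if there is none. The event $\Lambda_k=\{C^a_{t,k}(X)>\eta\}$ is known at time $\rho$.

Off $\Lambda_k$ we have $M_\rho\le\varphi(X_t)+\eta$. On $\Lambda_k$,

$$
M_\rho=V^a_{\rho-1}(X_\rho)+\sum_{i<\rho}g_i^a(X_i)\le c_a+|X_\rho|+\eta.
$$

Optional sampling for $M$ and for $|X|$ gives

$$
V^a_{t,k}(X_0)\le\xi+\eta+E\big[(c_a+|X_t|)1_{\Lambda_k}\mid U,X_0\big].
$$

Since $P(\Gamma)=1$, we have $1_{\Lambda_k}\to0$ a.s. on $\{U>a\}$. Dominated convergence, followed by $\eta\downarrow0$, proves (15).

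Now fix $h\in(0,1)$. Choose $0=a_0<a_1<\dots<a_p<a_{p+1}=1$ with mesh at most $h$ and $a_1,\dots,a_p\in Q$. On $\{a_i<U\le a_{i+1}\}$ we have $V_{t,k}^{U-h}\le V_{t,k}^{a_i}$. Hence, by (6) and (10),

$$
v_t\le E[UV^U_{t,k}(X_0)]\le E[U\xi]+\omega_t(h)+\sum_{i=0}^pE\big[(V^{a_i}_{t,k}(X_0)-\xi)^+;U>a_i\big].
$$

Let $k\to\infty$ and then $h\to0$. This shows that $E_P[U\varphi(X_t)]=v_t$ for all $t\in T_0$.

Under any law in $\mathcal M$, conditional Jensen gives, for $s<t$,

$$
0\le E\big[U(\varphi(X_t)-\varphi(X_s))\big]\le\mu_t(\varphi)-\mu_s(\varphi).
$$

Applying this to $P$ and $P^*$ extends the equality from $T_0$ to $T$. Proposition 7 gives $P=P^*$. The proof of Theorem 1 is complete. ∎

## 6. Proof of Theorem 3

### Upper bounds

By translation and Brownian scaling, assume that the interval is $I=[-\frac12,\frac12]$. Translation leaves $\varepsilon_t$ unchanged, because $E[UX_t]=E[UX_0]$ throughout $\mathcal M$.

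Let $\psi(x)=x^2$ on $I$ and $\psi(x)=|x|-\frac14$ outside $I$. Then $\psi\in\mathcal C$. By regularity, $B$ stays in $I$ up to each stopping time of an embedding. Optional stopping and the Itô isometry give

$$
d_\psi(\sigma_t,\tau_t)=E|\sigma_t-\tau_t|=E|B_{\sigma_t}-B_{\tau_t}|^2.
$$

First let $T=\{0,\dots,n\}$ and $t=n$, and write $\varepsilon=\varepsilon_n\le\frac18$. If $\varepsilon=0$, let $h\to0$ in Proposition 6. So assume $\varepsilon>0$.

**Quantile ranking.** Here $\int_0^{1-h}(q(u+h)-q(u))\,du\le h$, so (10) gives $\Delta(h)\le\frac54h$. Taking $h=\sqrt\varepsilon$ in (9) gives the bound $\frac92\sqrt\varepsilon$.

**General ranking.** Add $\{|x|\ge\frac12\}$ to every $F_j^u$. This does not change $\tau$, since the gaps that are used a.s. have both endpoints in $I$. Now $V^a=\psi$ outside the interior of $I$, and $\psi\le V^a\le\frac14$ on $I$.

Consider any finite increasing sequence $\psi=H_0\le H_1\le\dots\le H_N$ of these functions, and put $w_i=H_i-H_{i-1}\ge0$. Each $w_i$ vanishes at the endpoints of $I$. Integration by parts and the convexity of $H_i$ give

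$$
\int_I(H_{i-1}')^2-\int_I(H_i')^2=\int_I(w_i')^2+2\int_Iw_i\,dH_i'\ge\int_I(w_i')^2.
$$

Consequently,

$$
\sum_i\int_I(w_i')^2\le\int_I4x^2\,dx=\frac13,\qquad
\sum_i\int_Iw_i\le\int_I\Big(\frac14-x^2\Big)dx=\frac16.
$$

Also $2\|w_i\|_\infty^{3/2}\le\int_I|(w_i^{3/2})'|=\frac32\int_Iw_i^{1/2}|w_i'|$. By Cauchy–Schwarz,

$$
\sum_i\|w_i\|_\infty^{3/2}\le\frac34\Big(\frac16\cdot\frac13\Big)^{1/2}=2^{-5/2}.
$$

For $u\in(0,h)$, apply this to $V^{u-h}=\psi,\ V^u,\ V^{u+h},\dots$, using all indices below $1$. Integrating over $u$ gives

$$
\int_0^1\|V^a-V^{a-h}\|_\infty^{3/2}\,da\le2^{-5/2}h.
$$

Jensen's inequality now yields $\Delta(h)\le2^{-5/3}h^{2/3}$. Taking $h=\varepsilon^{3/5}$ in (9) gives the bound $3\varepsilon^{2/5}$.

**General $T$.** Restrict $\sigma$ to $R$, compare it with $\tau^R$, and pass to the limit. Since the marginals are bounded, $B_{\tau_t^R}\to B_{\tau_t}$ in $L^2$, and (2) follows.

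For the statement about $P$, embed its restriction to $R\supset S$ by some $\sigma^R$, and apply the finite bounds to $\sigma^R$ and $\tau^R$. The laws of $(U,B_0,(B_{\sigma^R_t},B_{\tau^R_t})_{t\in S})$ are tight. Any weak cluster point is a coupling with the required properties.

### Sharpness

In both examples, divide $(0,1)$ into $2N$ consecutive blocks of length $h=1/(2N)$. Let $\iota$ be the measure-preserving involution that exchanges blocks $2i-1$ and $2i$ by translation, for each $i$. By Proposition 6, any barrier embedding coincides a.s. with the embedding $\tau$ of Theorem 2 for its own marginals.

**The exponent $1/2$.** Take $T=\{0,1\}$, $X_0=U/2$ and $F_1^u=\{|x|\ge u\}$. This is the quantile ranking of an atomless law. Given $U=u$, the variable $B_{\tau_1}$ has law $\frac14\delta_{-u}+\frac34\delta_u$.

Let $\sigma_1$ instead embed the conditional law

$$
\tfrac12\delta_u+\tfrac14\big(\delta_{\iota(u)}+\delta_{-\iota(u)}\big).
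$$

It has mean $u/2$ and produces the same marginal $\mu_1$. Since $E[\tau_1-\sigma_1\mid U]=\frac12(U^2-\iota(U)^2)$,

$$
E|\tau_1-\sigma_1|\ge\frac h2,\qquad
\varepsilon_1=\frac14E\big[(U-\iota(U))(U^2-\iota(U)^2)\big]=\frac{h^2}4.
$$

Thus $E|\tau_1-\sigma_1|\ge\sqrt{\varepsilon_1}$, with fixed marginals and $\varepsilon_1\to0$ as $N\to\infty$.

**The exponent $2/5$.** Fix an integer $m\ge1$ and put $N=4m^3$. On $\{-m,\dots,m\}$, start with $H_0(x)=x^2$. Obtain $H_i$ from $H_{i-1}$ by replacing the value at one interior site $x_i$ by the average of its two neighbours. Choose $x_i$ so that the increase $e_i$ is as large as possible.

Each $H_i$ is convex and at most $m^2$. Hence $e_i\ge0$ and

$$
G:=\sum_{i=1}^Ne_i=\sum_x(H_N-H_0)(x)<2m^3.
$$

So $e_i<\frac12$ for some $i$. For that $i$, the function $H_{i-1}(x)-x^2/2$ is concave and equals $m^2/2$ at $\pm m$. Therefore $H_N(x)\ge(m^2+x^2)/2$, and

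$$
G\ge\frac12\sum_{|x|\le m}(m^2-x^2)=\frac{m(4m^2-1)}6\ge\frac{m^3}2.
$$

Take $T=\{0,\dots,N\}$, and let $X_0=x_i$ when $U$ lies in block $2i-1$ or $2i$. At date $j=N+1-i$, set

$$
F_j^u=\begin{cases}\mathbb R,&u\le(2i-1)h,\\ \mathbb R\setminus(x_i-1,x_i+1),&u>(2i-1)h.\end{cases}
$$

This defines a barrier embedding $\tau$ whose marginals are carried by $\{-m,\dots,m\}$.

Mass in block $2i$ is split symmetrically at $x_i,x_{i-1},\dots,x_1$, in that order. Mass in block $2i-1$ skips the first of these splits. Thus $E[B_{\tau_N}^2\mid U]$ equals $H_i(x_i)$ on block $2i$ and $H_{i-1}(x_i)$ on block $2i-1$.

Define $\sigma$ by the same rule, with $\iota(U)$ in place of $U$. Since $(\iota(U),X_0)$ has the same law as $(U,X_0)$, this embeds the same marginals. The conditional mean $E[\tau_N-\sigma_N\mid U]$ is $e_i$ on block $2i$ and $-e_i$ on block $2i-1$. Since $h=1/(8m^3)$,

$$
E|\tau_N-\sigma_N|\ge2hG\ge\frac18,\qquad 0<\varepsilon_N=h^2G\le\frac1{32m^3}.
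$$

With $\ell=2m$, we have $\ell^3\varepsilon_N\le\frac14$. Therefore

$$
E|\tau_N-\sigma_N|\ge\tfrac18\,\ell^{6/5}\varepsilon_N^{2/5},
\qquad\text{while}\qquad \varepsilon_N/\ell^2\to0\ \text{ as }m\to\infty.
$$

Rescaling to $\ell=1$ shows that the exponent $2/5$ cannot be increased. ∎

## References

1. M. Beiglböck, A. M. G. Cox, M. Huesmann, *The geometry of multi-marginal Skorokhod embedding*, Probab. Theory Related Fields 176 (2020). arXiv:1705.09505.
2. M. Beiglböck, N. Juillet, *On a problem of optimal transport under marginal martingale constraints*, Ann. Probab. 44 (2016), 42–106.
3. M. Beiglböck, N. Juillet, *Shadow couplings*, Trans. Amer. Math. Soc. 374 (2021). arXiv:1609.03340.
4. M. Brückerhoff, M. Huesmann, *Shadows and barriers*. arXiv:2103.03620.
5. M. Brückerhoff, M. Huesmann, N. Juillet, *Shadow martingales – a stochastic mass transport approach to the peacock problem*, Electron. J. Probab. 27 (2022), no. 127. arXiv:2006.10478.
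6. L. Florescu, Y. Peres, M. Z. Rácz, *Optimal control for diffusions on graphs*, SIAM J. Discrete Math. 32 (2018).
7. R. M. Loynes, *Stopping times on Brownian motion: some properties of Root's construction*, Z. Wahrsch. Verw. Gebiete 16 (1970), 211–218.
8. M. Nutz, F. Stebegg, X. Tan, *Multiperiod martingale transport*, Stochastic Process. Appl. 130 (2020). arXiv:1703.10588.
9. M. Paterson, Y. Peres, M. Thorup, P. Winkler, U. Zwick, *Maximum overhang*, Amer. Math. Monthly 116 (2009), 763–787.

Theorem and remark numbers refer to the arXiv versions.
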